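\documentclass[twocolumn,pra,floatfix]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathbf{\hat{d}}}
\newcommand{\ee}{\mathbf{\hat{e}}}
\newcommand{\zz}{\mathbf{\hat{z}}}
\newcommand{\absF}{|\langle\mathbf{\hat{F}}\rangle|}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}

\begin{document}

\title{Absolute energetic stability and uniqueness of singular vortex cores in a spin-1 Bose-Einstein condensate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine rigorously the lowest-energy singular vortex of a homogeneous spin-1 Bose-Einstein condensate in mean-field theory, without assumptions on its symmetry or on the strength of the interactions. In the ferromagnetic phase we prove that the axially symmetric vortex with a polar core is the unique absolute energy minimum of the singular topological class. In zero magnetic field it is also the only bounded nonuniform planar state whose energy cannot be lowered by a localized deformation. In the polar phase the unique minimum is the axially symmetric half-quantum vortex with a ferromagnetic core. Both vortices remain absolute minima in the presence of easy-plane Zeeman shifts. The two cores are related by an exact mapping, and in zero field their effective size is fixed to within a universal factor for all interaction strengths.
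\end{abstract}
\maketitle

\section{Introduction}
\label{sec:introduction}

Topology forces a quantized vortex to have a core, but it does not decide what the core looks like. In a scalar Bose-Einstein condensate (BEC) the energy selects an axially symmetric density hole. When the order parameter has several components, many cores are compatible with the same topology, and the most symmetric one need not be favored. A well-known example is the double-core vortex of superfluid $^3$He-$B$~\cite{thuneberg}.

An atomic spin-1 BEC has a ferromagnetic (FM) and a polar phase~\cite{ho,review}, and both support singular vortices~\cite{leonhardt,mizushima}. The atoms can fill a singularity by leaving the ground-state manifold, which enlarges the core and reduces its gradient energy~\cite{anglin}. Lovegrove, Borgh, and Ruostekoski~\cite{lbr} relaxed selected initial states numerically in a rotating trap. They found the singular FM vortex to be a local energy minimum with a polar core, and the singly quantized polar vortex to split into half-quantum vortices with FM cores. Later studies classified the possible cores~\cite{kobayashi} and revealed a variety of competing structures, controlled by magnetization and Zeeman shifts~\cite{lbr2016,borgh,takeuchi}. Vortex dynamics and excitation spectra have been computed~\cite{williamson,underwood}, and both kinds of filled core have been observed~\cite{sadler,weiss,seo}. Neither relaxation of trial states nor linear stability analysis, however, can exclude a different core of lower energy.

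Proofs of absolute stability are available for simpler order parameters. For a scalar field, the symmetric singly quantized vortex is the only nonuniform planar state that is stable against all localized deformations~\cite{mironescu,sandier-min}. Absolute minimality has recently been established for the scalar vortex in a finite disk (see Ref.~\cite{ignat} and references therein), for the magnetic skyrmion~\cite{difratta}, and for the Abrikosov vortex~\cite{murakami}. For two-component condensates the symmetric vortex profiles, including those with filled cores, are well understood~\cite{abm,alama-gao}. For a general ground-state manifold, the asymptotic energy and positions of small defects are known~\cite{monteil}, but that theory leaves the structure of the core undetermined. To our knowledge, the minimizing core has not been identified rigorously in either phase of the spin-1 BEC.

Here we solve this problem for both phases and for all interaction strengths at which the uniform gas is stable. We show that the polar-core vortex and the half-quantum vortex have strictly lower energy than every other singular configuration of the three-component spinor, apart from copies generated by symmetries. The competitors may have split, multiple, or nested cores of any shape. In the FM phase in zero field we also classify all bounded planar states that are stable against localized deformations, with no assumption on their topology or asymptotic form. Our results concern the core in a locally homogeneous cloud. They do not determine the rotation frequencies at which a vortex remains in a given trap.

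The proof has two parts. We first write the spinor in terms of two amplitudes and an orientation, chosen so that one amplitude vanishes exactly where the orientation is singular. We then rearrange the amplitudes into circularly symmetric functions. This may increase the bending energy of the orientation, but we show that the amplitude gradients always save at least as much. The closest earlier argument is that of Murakami~\cite{murakami}, who rearranges the modulus of a gauged scalar field and controls the current energy using convex sets and the isoperimetric deficit. That argument uses the $\U(1)$ current and integer winding numbers. Ours builds on the vortex-ball method~\cite{balls} and needs only the length of the shortest noncontractible loop, so that it applies to the $\mathbb{Z}_2$ vortices of the FM phase.

In Sec.~\ref{sec:mft} we set up the mean-field theory and state the general energy bound. We apply it to the FM phase in Sec.~\ref{sec:fm} and to the polar phase in Sec.~\ref{sec:polar}, and summarize in Sec.~\ref{sec:conclusions}. The bound is proved in Appendix~\ref{app:bound} and the classification in Appendix~\ref{app:class}.

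\section{Mean-field energy of a spin-1 vortex}
\label{sec:mft}

We consider the wavefunction $\Psi=(\psi_+,\psi_0,\psi_-)^T$ in the plane perpendicular to the vortex line, with polar coordinates $(r,\varphi)$. In units where $\hbar^2/2m=1$, the Hamiltonian density at chemical potential $\mu$ is~\cite{ho,review}
\begin{equation}
\label{eq:H}
\begin{split}
{\cal H}={}&|\nabla\Psi|^2+\frac{c_0}{2}n^2+\frac{c_2}{2}|\mathbf{S}|^2-\mu n\\
&-pS_z+q(n-|\psi_0|^2)+{\rm const}.
\end{split}
\end{equation}
Here $n=|\Psi|^2$ is the atom density, $\mathbf{S}=n\langle\mathbf{\hat F}\rangle$ is the spin density, and $p$ and $q$ are the linear and quadratic Zeeman shifts. The constant makes ${\cal H}$ vanish in the uniform ground state.

We regard $\Psi$ as a complex Cartesian vector through $\psi_\pm=(\mp\Psi_x+i\Psi_y)/\sqrt2$ and $\psi_0=\Psi_z$. Then $\mathbf{S}=2\,{\rm Re}\Psi\times{\rm Im}\Psi$. The singular-value decomposition of the real $3\times2$ matrix $({\rm Re}\Psi,{\rm Im}\Psi)$ gives
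\begin{equation}
\label{eq:svd}
\Psi=e^{i\tau}(s_1\dd+is_2\ee),\qquad s_1\ge s_2\ge0,
\end{equation}
with orthogonal unit vectors $\dd$ and $\ee$. Hence $n=s_1^2+s_2^2$ and $\mathbf{S}=2s_1s_2\,\dd\times\ee$.

Let $\partial$ denote a derivative in any direction, and define
\[
\omega=\ee\cdot\partial\dd,\quad
\nu_1=(\dd\times\ee)\cdot\partial\dd,\quad
\nu_2=(\dd\times\ee)\cdot\partial\ee.
\]
Where $s_1>s_2>0$, differentiation of \eq{eq:svd} yields
\begin{equation}
\label{eq:kin}
\begin{split}
|\partial\Psi|^2={}&(\partial s_1)^2+(\partial s_2)^2+s_1^2\nu_1^2+s_2^2\nu_2^2\\
&+\tfrac12(s_1-s_2)^2(\omega+\partial\tau)^2\\
&+\tfrac12(s_1+s_2)^2(\omega-\partial\tau)^2.
\end{split}
\end{equation}
We take all wavefunctions to be Lipschitz continuous, and relations between derivatives are understood to hold almost everywhere. The singular values are then also Lipschitz, and they obey~\cite{mirsky}
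\begin{equation}
\label{eq:mirsky}
(\partial s_1)^2+(\partial s_2)^2\le|\partial\Psi|^2
\end{equation}
even where they coincide or vanish.

In each phase we will form two amplitudes $f$ and $g$ from $s_1$ and $s_2$, with ground-state values $g_\infty\ge f_\infty>0$. The gradient-free part of ${\cal H}$ will equal $W+Z$, where $Z\ge0$ is a residual Zeeman energy and
\begin{equation}
\label{eq:W}
\begin{gathered}
W=\frac a2(X+Y)^2+\frac b2(X-Y)^2,\\
X=g^2-g_\infty^2,\qquad Y=f^2-f_\infty^2.
\end{gathered}
\end{equation}
The constants $a$ and $b$ are positive, so that $W\ge\kappa(X^2+Y^2)$ with $\kappa=\min(a,b)$.

The vortex profiles $f_*(r)$ and $g_*(r)$ are defined by
\begin{equation}
\label{eq:ode}
\begin{split}
f_*''+\frac{f_*'}{r}&=\Big[\frac1{r^2}+(a+b)Y+(a-b)X\Big]f_*,\\
g_*''+\frac{g_*'}{r}&=\big[(a+b)X+(a-b)Y\big]g_*,
\end{split}
\end{equation}
with $f_*(0)=g_*'(0)=0$ and limits $f_\infty$, $g_\infty$ at infinity. We use the following result of Alama and Gao~\cite{alama-gao}, which extends Ref.~\cite{abm}. For all $a,b,f_\infty,g_\infty>0$ there is exactly one nonnegative solution. It is regular at the origin, with $f_*\sim r$ and $g_*(0)>0$, and it is positive for $r>0$. Both functions approach their limits as $O(r^{-2})$, with derivatives $O(r^{-3})$.

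We also need the inequality $f_*<g_*$. The ratio $\theta=f_*/g_*$ satisfies
\[
\nabla\cdot(g_*^2\nabla\theta)=g_*^2\theta\Big[\frac1{r^2}+2b(f_*^2-g_*^2+g_\infty^2-f_\infty^2)\Big].
\]
The right-hand side is positive wherever $\theta\ge1$, so $\theta$ has no maximum there. Since $\theta(0)=0$ and $\theta(\infty)\le1$, we have $\theta<1$ everywhere.

The energy of a vortex diverges logarithmically with the system size. We therefore compare configurations by
\begin{equation}
\label{eq:E}
{\cal E}[\Psi]=\liminf_{R\to\infty}\Big[\int_{r<R}{\cal H}\,d^2r-2\pi f_\infty^2\ln R\Big],
\end{equation}
which may equal $+\infty$. Because ${\cal H}\ge0$ and $\ln(R+{\rm const})-\ln R\to0$, it does not depend on the choice of origin. A change of $\Psi$ in a bounded region changes ${\cal E}$ by the ordinary energy difference.

Both phases are governed by the following bound, which we prove in Appendix~\ref{app:bound}.

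\emph{Core bound.} Let $M$ be a compact Riemannian manifold in which every noncontractible loop has length at least $2\pi$. Let $f,g\ge0$ be Lipschitz functions on the plane that tend to $f_\infty,g_\infty$ at infinity. Let $N$ be a locally Lipschitz map from $\{f>0\}$ to $M$ that is noncontractible on large circles. Denote by ${\cal I}$ the expression (\ref{eq:E}) with ${\cal H}$ replaced by
\begin{equation}
\label{eq:H0}
{\cal H}_0=|\nabla f|^2+|\nabla g|^2+f^2|\nabla N|^2+W,
\end{equation}
where the third term is zero on $\{f=0\}$. Denote by ${\cal E}_*$ its finite value for $f=f_*$, $g=g_*$, and $|\nabla N|=1/r$. Then
\begin{equation}
\label{eq:bound}
{\cal I}\ge{\cal E}_*.
\end{equation}
Equality requires that, for some choice of origin,
\begin{equation}
\label{eq:equality}
f=f_*,\quad g=g_*,\quad\partial_rN=0,\quad|\partial_\varphi N|=1.
\end{equation}

\section{Absolute stability and uniqueness of the singular ferromagnetic vortex}
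\label{sec:fm}

We begin with $-c_0<c_2<0$, $p=0$, and $0\le q<2|c_2|n_0$, where $n_0=(\mu-q/2)/(c_0+c_2)>0$ is the bulk density. This range comprises the isotropic FM phase and the whole easy-plane phase at $p=0$. We choose
\begin{equation}
f=s_2,\quad g=s_1,\quad a=c_0+c_2,\quad b=|c_2|.
\end{equation}
Using $|\mathbf{S}|^2=n^2-(g^2-f^2)^2$ and completing the squares, we obtain \eq{eq:W} with
\begin{equation}
\begin{gathered}
g_\infty^2+f_\infty^2=n_0,\qquad g_\infty^2-f_\infty^2=\frac{q}{2|c_2|},\\
Z=q\,(g^2-g^2d_z^2-f^2e_z^2)\ge0.
\end{gathered}
\end{equation}

Wherever the spin is nonzero, that is, where $f>0$, we define the orientation $N=e^{i\tau}(\dd+i\ee)$. It is the orthonormal factor in the polar decomposition of $({\rm Re}\Psi,{\rm Im}\Psi)$, and it depends smoothly on $\Psi$ even when $f=g$. Its real and imaginary parts and the spin direction form a triad, so that $M=\SO(3)$. We call a configuration \emph{singular} if its amplitudes tend to their ground-state values at infinity and $N$ is noncontractible on large circles.

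\emph{Result 1.} Every singular configuration has ${\cal E}\ge{\cal E}_*$. Equality holds if and only if, after a translation,
\begin{equation}
\label{eq:pcv}
\Psi=e^{i\tau}\big[g_*(r)\,\dd+if_*(r)(\ee_1\cos\varphi+\ee_2\sin\varphi)\big].
\end{equation}
Here $\tau$ and the orthonormal vectors $\dd,\ee_1,\ee_2$ are constant. They are arbitrary for $q=0$, while $\dd=\pm\zz$ for $q>0$.

To prove this we measure distance in $\SO(3)$ by the angle of rotation. A noncontractible loop lifts to a path between antipodal unit quaternions, and therefore has length at least $2\pi$. From
\[
\partial N=i(\partial\tau-\omega)N+e^{i\tau}(\nu_1+i\nu_2)\,\dd\times\ee
\]
we read off the squared angular velocity of the triad,
\begin{equation}
|\partial N|^2=(\omega-\partial\tau)^2+\nu_1^2+\nu_2^2.
\end{equation}
The first term describes rotation about the spin. Equation~(\ref{eq:kin}) now becomes
\begin{equation}
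\label{eq:fm-excess}
\begin{split}
|\partial\Psi|^2&-(\partial f)^2-(\partial g)^2-f^2|\partial N|^2\\
={}&\tfrac12(g-f)^2(\omega+\partial\tau)^2+(g^2-f^2)\nu_1^2\\
&+\big[\tfrac12(g+f)^2-f^2\big](\omega-\partial\tau)^2\ \ge0.
\end{split}
\end{equation}
Two Lipschitz functions that agree on a set have equal derivatives almost everywhere on it. On the set $f=g>0$ we may thus differentiate $\Psi=fN$, which gives \eq{eq:fm-excess} with only the last term present. On $f=0$ we use \eq{eq:mirsky}. Hence ${\cal H}\ge{\cal H}_0$, and \eq{eq:bound} gives ${\cal E}\ge{\cal E}_*$.

If equality holds, then \eq{eq:equality} applies, and both $Z$ and the right-hand side of \eq{eq:fm-excess} vanish. Since $g_*>f_*>0$ for $r>0$, we find $\partial\tau=\omega=\nu_1=0$, so $\tau$ and $\dd$ are constant. The vector $\ee$ depends only on $\varphi$, turns about $\dd$ at unit rate, and has nonzero winding. This is \eq{eq:pcv}. For $q>0$ the condition $Z=0$ requires $\dd=\pm\zz$. Conversely, substitution shows that these states have ${\cal E}={\cal E}_*$, which completes the proof.

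For $\dd=\zz$ and a suitable choice of $\ee_1$ and $\ee_2$, the minimizer and its spin magnitude are
\begin{equation}
\label{eq:pcv-spinor}
\Psi=\frac1{\sqrt2}\begin{pmatrix}f_*e^{-i\varphi}\\ \sqrt2\,g_*\\ f_*e^{i\varphi}\end{pmatrix},
\qquad\absF=\frac{2f_*g_*}{f_*^2+g_*^2}.
\end{equation}
The spin vanishes at exactly one point, where the density is $g_*^2(0)>0$. The optimal core is therefore filled at every interaction strength, even when the spin healing length is the shorter of the two healing lengths.

In Ref.~\cite{lbr} two spin textures were found, winding about the $z$ and the $x$ axis, and they were inferred to be close in energy. These windings correspond to different choices of $\dd$ in \eq{eq:pcv}. In the homogeneous system at $q=0$ they are exactly degenerate, and Result~1 shows that no other core shares their energy.

The result extends to a straight vortex line in three dimensions. For any deformation in a bounded region, the energy change is
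\begin{equation}
\label{eq:3d}
\int dz\,\big({\cal E}[\Psi(\cdot,z)]-{\cal E}_*\big)+\int|\partial_z\Psi|^2d^3r,
\end{equation}
which is positive unless the deformation vanishes. Bending, twisting, or splitting a segment of the line always costs energy, whatever the amplitude.

In zero field we can also remove the assumptions on the far field. We call a planar state \emph{absolutely stable} if no change confined to a bounded region lowers its energy.

\emph{Result 2.} For $-c_0<c_2<0$ and $p=q=0$, the bounded absolutely stable states are precisely the uniform ground states and the translates of the vortices (\ref{eq:pcv}).

The proof is given in Appendix~\ref{app:class}. This is the spin-1 counterpart of the scalar classification of Refs.~\cite{mironescu,sandier-min}.

Result~2 determines the core in a rotating trap in the Thomas-Fermi limit. Consider a sequence of planar clouds with fixed $c_2/c_0$, each containing a point where $\mathbf{S}=0$. We place the origin there, remove the local rigid-body velocity by a gauge transformation, and scale lengths and densities by their local healing-length and Thomas-Fermi values. By the Thomas-Fermi limit we mean that the scaled variation of the trap potential, the vector potential of the rotation, and the Zeeman shifts tend smoothly to zero on bounded sets.

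Suppose that the scaled wavefunctions $\Psi_j$ are uniformly bounded. Suppose also that each minimizes the energy at fixed $\mu$ under changes within a disk whose scaled radius tends to infinity, however slowly. It need not be the ground state of the cloud. Interior elliptic estimates give a subsequence that converges locally uniformly, together with its gradient. For any localized perturbation $\delta\Psi$, we may then pass to the limit in the comparison of $\Psi_j$ with $\Psi_j+\delta\Psi$. The limit is thus absolutely stable, and its spin vanishes at the origin. By Result~2 it is the vortex (\ref{eq:pcv}), irrespective of the trap geometry and the surrounding texture.

\section{Absolute stability and core structure of the half-quantum vortex}
\label{sec:polar}

We next take $c_0,c_2>0$, $q\le0$, and $|p|<c_2n_0$, where now $n_0=(\mu-q)/c_0>0$. This includes the isotropic polar phase, the easy-plane polar phase, and their partially magnetized continuations. The appropriate amplitudes are
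\begin{equation}
f=\frac{s_1-s_2}{\sqrt2},\qquad g=\frac{s_1+s_2}{\sqrt2}.
\end{equation}
They satisfy $n=f^2+g^2$ and $|\mathbf{S}|=g^2-f^2$. Equation~(\ref{eq:W}) then holds with $a=c_0$, $b=c_2$, and
\begin{equation}
\begin{gathered}
g_\infty^2+f_\infty^2=n_0,\qquad g_\infty^2-f_\infty^2=\frac{|p|}{c_2},\\
Z=|q||\psi_0|^2+|p||\mathbf{S}|-pS_z\ge0.
\end{gathered}
\end{equation}
The orientation is $N=e^{i\tau}\dd$, with values in $M=(\U(1)\times S^2)/\mathbb{Z}_2$. It depends smoothly on $\Psi$ wherever $f>0$, because $\Psi\cdot\Psi=2fg\,e^{2i\tau}$ and $s_1\dd={\rm Re}(e^{-i\tau}\Psi)$. Singular configurations are defined as before.

\emph{Result 3.} Every singular configuration has ${\cal E}\ge{\cal E}_*$. Equality holds if and only if, after a translation,
\begin{equation}
\label{eq:hqv}
\Psi=\frac{e^{i\tau_0}}{\sqrt2}\big[g_*(\ee_1+i\ee_2)+f_*e^{\pm i\varphi}(\ee_1-i\ee_2)\big].
\end{equation}
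Here $\tau_0$ and the orthonormal vectors $\ee_1,\ee_2$ are constant. The core spin $\ee_1\times\ee_2$ is arbitrary in zero field. It equals $\pm\zz$ if $q<0$, and ${\rm sgn}(p)\,\zz$ if $p\ne0$.

For the proof we give $M$ the metric
\begin{equation}
\begin{split}
|\partial N|^2&=2(\partial\tau)^2+2|\partial\dd|^2\\
&=(\omega+\partial\tau)^2+(\omega-\partial\tau)^2+2\nu_1^2.
\end{split}
\end{equation}
Along a noncontractible loop, $\tau$ changes by $j\pi$ with an integer $j\ne0$, and $\dd\to(-1)^j\dd$. The length of the loop is at least $\pi\sqrt{2(j^2+1)}$ for odd $j$ and $\sqrt2\,\pi|j|$ for even $j$. It is therefore never less than $2\pi$. From \eq{eq:kin},
\begin{equation}
\label{eq:p-excess}
\begin{split}
|\partial\Psi|^2&-(\partial f)^2-(\partial g)^2-f^2|\partial N|^2\\
={}&(g^2-f^2)(\omega-\partial\tau)^2+\tfrac12(g-f)^2\nu_2^2\\
&+\big[\tfrac12(g+f)^2-2f^2\big]\nu_1^2\ \ge0.
\end{split}
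\end{equation}
On the set $f=g>0$ we have $\Psi=\sqrt2fN$, and the left-hand side vanishes. On $f=0$ we again use \eq{eq:mirsky}. Thus ${\cal H}\ge{\cal H}_0$ and ${\cal E}\ge{\cal E}_*$.

In the case of equality, $g_*>f_*$ forces $\nu_1=\nu_2=0$ and $\omega=\partial\tau$. The spin direction is then constant, and we may write $\dd+i\ee=e^{-i\beta}(\ee_1+i\ee_2)$ with $\partial\beta=\omega$. Equation~(\ref{eq:svd}) becomes
\[
\sqrt2\,\Psi=g_*e^{i(\tau-\beta)}(\ee_1+i\ee_2)+f_*e^{i(\tau+\beta)}(\ee_1-i\ee_2),
\]
where $\tau-\beta$ is constant. By \eq{eq:equality}, the phase $\tau+\beta$ depends only on $\varphi$ and changes at unit rate. It has nonzero winding, so it equals $\pm\varphi$ plus a constant, which can be absorbed in $\tau_0$, $\ee_1$, and $\ee_2$. Finally, $Z=0$ gives the stated conditions on the core spin. Substitution proves the converse.

For a core spin along $\zz$, the minimizer is the half-quantum vortex
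\begin{equation}
\label{eq:hqv-spinor}
\Psi=\begin{pmatrix}-g_*\\0\\f_*e^{i\varphi}\end{pmatrix},
\qquad\absF=\frac{g_*^2-f_*^2}{g_*^2+f_*^2}.
\end{equation}
The empty $\psi_0$ component, the axial symmetry, and the single FM point are here consequences of the minimization. The argument of \eq{eq:3d} applies unchanged. Result~3 describes an isolated half-quantum vortex and makes no statement about the separation of a pair.

The optimal cores of the two phases solve the same problem. In zero field, the FM vortex with couplings $(c_0,c_2)$ and the half-quantum vortex with couplings $(c_0+c_2,|c_2|)$ have identical energies and density profiles at equal $n_0$. Their spin magnitudes obey
\begin{equation}
\absF_{\rm FM}^2+\absF_{\rm polar}^2=1
\end{equation}
at every point.

We can also make the hierarchy of length scales of Refs.~\cite{anglin,lbr} quantitative. In zero field, where $f_\infty^2=n_0/2$, define $\ell=(\kappa n_0)^{-1/2}$. The energy per unit length within a large radius $R$ is then, in ordinary units,
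\begin{equation}
\label{eq:size}
\frac{\pi\hbar^2n_0}{2m}\Big[\ln\frac R\ell+C_*+o(1)\Big],\qquad0\le C_*\le1.
\end{equation}
For weak spin-dependent interaction $\kappa=|c_2|$, and $\ell$ is the spin healing length.

To obtain the lower bound on $C_*$, we minimize $f^2/r^2+\kappa Y^2$ at each point. The minimum is $\kappa f_\infty^4$ for $r<\ell$ and $f_\infty^2/r^2-1/(4\kappa r^4)$ for $r>\ell$. Its integral is $2\pi f_\infty^2\ln(R/\ell)+o(1)$.

For the upper bound we take $f=f_\infty r/\sqrt{r^2+\ell^2}$ and $|\nabla N|=1/r$ in \eq{eq:bound}, with $g^2=n_0-f^2$ if $b\le a$ and $g=f$ otherwise. In both cases $|g'|\le f'$ and $W=2\kappa Y^2$. The terms $2f'^2$ and $W$ each integrate to $\pi f_\infty^2$, and $f^2/r^2$ gives the logarithm.

\section{Conclusions}
\label{sec:conclusions}

We have proved that the polar-core vortex and the half-quantum vortex are the unique lowest-energy singular defects of the FM and polar phases of a homogeneous spin-1 BEC. The cores previously found as numerical local minima at particular parameters are thus absolute minima for all interaction strengths, and they remain so under easy-plane Zeeman shifts. In the isotropic FM phase, no other bounded nonuniform planar state withstands all localized deformations. This fixes the core of a trapped, rotating vortex in the Thomas-Fermi limit whenever the energy is minimized on the scale of the core.

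Two questions lie outside our analysis. For the opposite signs of $q$ the residual Zeeman energy $Z$ is no longer nonnegative, and other cores occur~\cite{borgh,takeuchi}. A sharp bound for a full quantum of circulation in the polar phase would require a version of \eq{eq:bound} for two interacting cores.

\appendix

\section{Proof of the core bound}
\label{app:bound}

We may assume ${\cal I}<\infty$. We write $u=|\nabla N|$, with $u=0$ where $f=0$, and $x_+=\max(x,0)$. Integrals without a stated measure are area integrals. We use the coarea formula and the isoperimetric inequality with its equality case~\cite{maggi}. We also use the standard properties of the symmetric decreasing rearrangement of nonnegative functions that vanish at infinity~\cite{rearr}. It preserves the areas of level sets, does not increase the Lipschitz constant or the Dirichlet integral, and does not decrease the integral of a product.

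\subsection{Truncation and rearrangement}

We replace $f$ by $\min(f,f_\infty)$. We replace $g$ by $\max(g,g_\infty)$ if $a\ge b$, and by $\min(g,g_\infty)$ if $a<b$. No gradient term increases, and neither does
\[
W=\tfrac12(a+b)(X^2+Y^2)+(a-b)XY.
\]
Indeed, $W$ becomes zero where both amplitudes change. Where only one changes, we discard a square and a nonnegative cross term. After the truncation the cross term is $-|a-b||X||Y|$.

Choose $R_0$ such that $|Y|\le f_\infty^2/4$ for $r\ge R_0$, and put $w=u-1/r$. Each such circle maps to a loop of length at least $2\pi$, so $\oint w\,d\varphi\ge0$. For $R\ge R_0$ it follows that
\begin{equation}
J(R)\equiv\int_R^\infty\!r\,dr\oint\Big(u^2-\frac1{r^2}\Big)d\varphi\ \ge\int_{r>R}w^2,
\end{equation}
and this inequality holds circle by circle. Using $u^2\le2w^2+2/r^2$ and $W\ge\kappa Y^2$, we find for $r\ge R_0$
\[
f^2u^2+\frac W2\ge f_\infty^2u^2-\frac{f_\infty^2}2w^2-\frac2{\kappa r^4}.
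\]
Therefore ${\cal I}<\infty$ implies that $J(R_0)$, $\int W$, $\int|\nabla f|^2$, and $\int|\nabla g|^2$ are all finite.

Let $h(r)$ and $\gamma(r)$ be the radial amplitudes obtained by rearranging $f_\infty-f$ and $|g-g_\infty|$, keeping the sign of $g-g_\infty$. The form of the cross term gives
\begin{equation}
\label{eq:easy}
\int\big[\gamma'^2+W(h,\gamma)\big]\le\int\big[|\nabla g|^2+W(f,g)\big].
\end{equation}
The function $h$ is nondecreasing and Lipschitz. The topology forces $f$ to vanish somewhere, so $h(0)=0$.

Let $L(t)$ be the perimeter of $\{f<t\}$. Where $h'(r)>0$, the set $\{f<h(r)\}$ has area $\pi r^2$, and we define
\begin{equation}
\delta(r)=L(h(r))-2\pi r\ge0,\qquad v(h(r))=h'(r).
\end{equation}
We set $\delta$ and $v$ to zero at all other arguments. Equality of the level-set areas gives $\int v(f)^2=\int h'^2$. The coarea formula gives $\int v(f)|\nabla f|=\int_0^\infty h'^2L(h)\,dr$. Hence the gradient energy saved by the rearrangement is
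\begin{equation}
\label{eq:gain}
\begin{split}
\int|\nabla f|^2-\int h'^2={}&\int\big[|\nabla f|-v(f)\big]^2\\
&+2\int_0^\infty h'^2\delta\,dr.
\end{split}
\end{equation}

\subsection{Bending outside one level set}

Let $0<t<f_\infty$ be a level with $L(t)<\infty$ for which $\{f=t\}$ has zero area. We claim that for every $\lambda>0$
\begin{equation}
\label{eq:growth}
\int_{f>t}(u-\lambda)_+\ge\frac{[2\pi-\lambda L(t)]_+^2}{4\pi\lambda}.
\end{equation}

Take $0<t'<t$. A sufficiently fine mollification of the indicator function of $\{f<t\}$ equals one on the compact set $K=\{f\le t'\}$. Its total variation is at most $L(t)$. By the coarea formula and Sard's theorem, it has a regular level consisting of finitely many closed curves of total length at most $L(t)$. Their convex hulls cover $K$ and have no greater total perimeter.

Whenever two of these closed convex sets intersect, we replace them by the convex hull of their union. This does not increase the total perimeter: the perimeter of a convex set is $\pi$ times its mean width, and the widths of intersecting sets are subadditive. We arrive at disjoint convex sets whose interiors contain all zeros of $f$. On the boundary of at least one of them $N$ is noncontractible. Otherwise $N$ could be extended continuously to a large disk.

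We expand this set by moving its boundary outward at unit normal speed until it touches another set. We then merge sets as before, select one with a noncontractible boundary, and continue. There are only finitely many mergers, so the process runs for all times $s>0$.

At time $s$ the moving curve has length at most $L(t)+2\pi s$. It remains noncontractible, so $\oint u\,dl\ge2\pi$ for almost every $s$. The regions swept out are disjoint and lie outside $K$. Therefore
\[
\int_{f>t'}(u-\lambda)_+\ge\int_0^\infty\big[2\pi-\lambda(L(t)+2\pi s)\big]_+ds.
\]
Letting $t'\to t$ proves \eq{eq:growth}.

\subsection{Summation over level sets}

We introduce a long-distance cutoff $\epsilon>0$ and the Lipschitz function
\begin{equation}
k(r)=h(r)^2(1/r-\epsilon)_+,
\end{equation}
which vanishes at $r=0$ and for $r\ge1/\epsilon$. For almost every $y>0$, the set $\{k>y\}$ consists of finitely many intervals $(r_1,r_2)$. Their left endpoints are the solutions of $k=y$ with $k'>0$, and there $h'(r_1)>0$. We write $\langle\!\langle\cdots\rangle\!\rangle$ for the sum over these intervals followed by integration over $y$. A change of variables gives, for any $A\ge0$,
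\begin{equation}
\label{eq:area}
\langle\!\langle A(r_1)\rangle\!\rangle=\int_0^\infty A\,(k')_+\,dr.
\end{equation}

For $0\le t\le f_\infty$ and $u\ge0$ define
\begin{equation}
\begin{split}
P_t(u)&=2\big\langle\!\big\langle\mathbf{1}_{h(r_1)<t}\,(u-1/r_2)_+\big\rangle\!\big\rangle,\\
\Phi_t(u)&=t^2(u-\epsilon)_+^2-P_t(u).
\end{split}
\end{equation}
We show that for $t=h(\rho)$ the function $\Phi_t$ has its minimum at $u=1/\rho$. The condition $h(r_1)<t$ is equivalent to $r_1<\rho$. For almost every $s$, the quantity $\frac12P_t'(1/s)$ is thus the total weight of the intervals with $r_1<\rho$ and $r_2>s$. For $s>\rho$ this weight is
\[
\min_{[\rho,s]}k\ \ge\ t^2(1/s-\epsilon)_+.
\]
For $s<\rho$ it is
\[
k(s)+\int_s^\rho(k')_+dr\ \le\ t^2(1/s-\epsilon)_+,
\]
because $(k')_+\le(h^2)'(1/s-\epsilon)_+$ for $r\ge s$. Hence $\Phi_t'\le0$ for $u<1/\rho$ and $\Phi_t'\ge0$ for $u>1/\rho$, as claimed.

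The minimum of $\Phi_t$ is a bounded function of $t$, since $h/r$ and $k'$ are bounded. It vanishes for $t\ge h(1/\epsilon)$. Indeed, at $t=h(1/\epsilon)$ it is $\Phi_t(\epsilon)=0$, and $P_t$ does not change for larger $t$. The level sets of $f$ and $h$ have equal areas, so
\begin{equation}
\label{eq:phi}
\int\min\Phi_f=\int\min\Phi_h=\int\Phi_h(1/r),
\end{equation}
and these integrals are finite. We integrate the inequality $f^2(u-\epsilon)_+^2\ge P_f(u)+\min\Phi_f$ and use \eq{eq:phi} to obtain
\begin{equation}
\label{eq:layers}
\int f^2(u-\epsilon)_+^2-\int h^2(1/r-\epsilon)_+^2\ge2\langle\!\langle\Delta\rangle\!\rangle,
\end{equation}
where
\[
\Delta=\int_{f>h(r_1)}\Big(u-\frac1{r_2}\Big)_+-\int_{r>r_1}\Big(\frac1r-\frac1{r_2}\Big)_+.
\]
The last integral equals $\pi(r_2-r_1)^2/r_2$. The level $h(r_1)$ has zero area because $h'(r_1)>0$. We may therefore use \eq{eq:growth} with $\lambda=1/r_2$, which gives
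\[
\Delta\ge\frac{[2\pi(r_2-r_1)-\delta(r_1)]_+^2-[2\pi(r_2-r_1)]^2}{4\pi r_2}\ge-\delta(r_1).
\]
By \eq{eq:area}, the right-hand side of \eq{eq:layers} is at least $-2\int_0^\infty(k')_+\delta\,dr$.

This loss is covered by the gain (\ref{eq:gain}), since for $r<1/\epsilon$
\begin{equation}
k'\le\frac{2hh'}r-\frac{h^2}{r^2}=h'^2-\Big(h'-\frac hr\Big)^2.
\end{equation}
Adding Eqs.~(\ref{eq:gain}) and (\ref{eq:layers}), we arrive at
\begin{equation}
\label{eq:ps}
\begin{split}
\int\big[|\nabla f|^2&+f^2(u-\epsilon)_+^2\big]\\
&\ge\int\big[h'^2+h^2(1/r-\epsilon)_+^2\big]+D.
\end{split}
\end{equation}
The remainder is nonnegative and independent of $\epsilon$:
\begin{equation}
\begin{split}
D={}&\int\big[|\nabla f|-v(f)\big]^2\\
&+2\int_0^\infty\min\big\{h'^2,(h'-h/r)^2\big\}\,\delta\,dr.
\end{split}
\end{equation}

\subsection{Removal of the cutoff}

We have the elementary inequality
\[
(u-\epsilon)_+^2\le(1/r-\epsilon)_+^2+2(1/r-\epsilon)_+w+w^2.
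\]
Together with $\oint w\,d\varphi\ge0$ and $f\le f_\infty$, it gives for $R\ge R_0$
\[
\begin{split}
\int f^2(u-\epsilon)_+^2\le{}&\int_{r<R}f^2u^2+f_\infty^2J(R)\\
&+f_\infty^2\int_{r>R}(1/r-\epsilon)_+^2.
\end{split}
\]
As $\epsilon\to0$, the last integral is $2\pi[\ln(1/\epsilon R)-3/2]+o(1)$.

We subtract $2\pi f_\infty^2[\ln(1/\epsilon)-3/2]$ from both sides of \eq{eq:ps} and let $\epsilon\to0$. On the right-hand side dominated convergence applies: $f_\infty^2-h^2$ is square integrable, so $(f_\infty^2-h^2)/r^2$ is integrable over $r>1$. We then take the lower limit $R\to\infty$, in which $J(R)\to0$. Including \eq{eq:easy}, we obtain
\begin{equation}
\label{eq:reduced}
{\cal I}\ge{\cal I}_{\rm rad}+D,
\end{equation}
where ${\cal I}_{\rm rad}$ is evaluated with the amplitudes $h,\gamma$ and $u=1/r$.

\subsection{Radial comparison and the case of equality}

The remaining step is the convexity argument used for radial profiles in Refs.~\cite{abm,alama-gao}. For a smooth positive function $B$ and a Lipschitz function $A$,
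\begin{equation}
\label{eq:picone}
|\nabla A|^2+A^2\frac{\nabla^2B}B=B^2\Big|\nabla\frac AB\Big|^2+\nabla\cdot\frac{A^2\nabla B}B.
\end{equation}
We expand $W$, which is quadratic in the squared amplitudes, about $(f_*^2,g_*^2)$. By \eq{eq:ode}, the coefficients of the linear terms, including the centrifugal term, are $\nabla^2f_*/f_*$ and $\nabla^2g_*/g_*$. We apply \eq{eq:picone} to the pairs $(A,B)=(h,f_*)$ and $(\gamma,g_*)$, and subtract the same identities with $A=B$. The boundary terms vanish at infinity because $f_*',g_*'=O(r^{-3})$. They vanish at the origin because $h(0)=0$ and $g_*(0)>0$. Thus
\begin{equation}
\label{eq:radial}
{\cal I}_{\rm rad}-{\cal E}_*\ge\kappa\int\big[(h^2-f_*^2)^2+(\gamma^2-g_*^2)^2\big].
\end{equation}
Equations~(\ref{eq:reduced}) and (\ref{eq:radial}) prove \eq{eq:bound}.

Suppose now that equality holds. Then $h=f_*$ and $D=0$. The function $f_*$ is analytic for $r>0$, bounded, and nonconstant. Hence $f_*'$ and $f_*'-f_*/r$ have only isolated zeros, and $f_*$ increases strictly. It follows that $\delta=0$ almost everywhere. For almost every $r$, the set $\{f<f_*(r)\}$ is therefore a disk of radius $r$, up to zero area.

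Take two such radii $r<r'$ with $f_*'>0$ on $[r,r']$. Since $|\nabla f|=v(f)$, the function $f_*^{-1}(f)$, clipped to the range $[r,r']$, has gradient at most one. The two circles are then at least $r'-r$ apart, which makes them concentric. Because the disks are nested, their center is a Lipschitz function of $r$ and cannot jump at a zero of $f_*'$. Thus $f=f_*$ about a common center. As $f_*<f_\infty$, the truncation did not alter $f$.

Every circle about this center is now noncontractible, so $\oint u^2d\varphi\ge2\pi/r^2$. Equality requires $\partial_rN=0$ and $|\partial_\varphi N|=1$. Applying \eq{eq:picone} to the original, untruncated $g$, we find
\[
\begin{split}
{\cal I}-{\cal E}_*\ge{}&\int_0^\infty f_*^2\,r\,dr\oint\Big(u^2-\frac1{r^2}\Big)d\varphi\\
&+\kappa\int(g^2-g_*^2)^2.
\end{split}
\]
Both terms must vanish, which proves \eq{eq:equality}.

\section{Absolutely stable states of the FM phase}
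\label{app:class}

Here $p=q=0$ and $g_\infty=f_\infty$. The ground states $f_\infty N$ form a manifold ${\cal M}$ on which spin rotations act freely and transitively. The squared distance of $\Psi$ from ${\cal M}$ is $(f-f_\infty)^2+(g-f_\infty)^2$. For bounded $\Psi$ it lies between two positive multiples of $W$.

The uniform ground states are absolutely stable, and by Result~1 so are the vortices (\ref{eq:pcv}). Conversely, let $\Psi$ be bounded and absolutely stable. It solves the Gross-Pitaevskii equations, so it is smooth and has a bounded gradient. Let $E(R)$ be its energy in the disk $r<R$, and put $T=[1+RE'(R)]^{1/2}$. Below, $c$ and $C$ denote positive constants independent of $R\ge4$.

\subsection{A comparison state}

We first construct a loop $\Gamma$ in ${\cal M}$, defined on the circle $r=R$, such that
\begin{equation}
\label{eq:loop}
\oint\big(|\partial_l\Gamma|^2+|\Psi-\Gamma|^2\big)dl\le CE'(R).
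\end{equation}
Consider the maximal arcs on which the distance from ${\cal M}$ exceeds $f_\infty/4$ and somewhere reaches $f_\infty/2$. Each has length at least $c$, and $W\ge c$ on it. Outside these arcs we let $\Gamma=f_\infty N$. Across each arc we join the end values by a shortest path at constant speed. If the distance exceeds $f_\infty/4$ on the whole circle, we take $\Gamma$ constant. In all cases \eq{eq:loop} holds. Linear interpolation from $\Psi$ to $\Gamma$ over $R-1<r<R$ then costs at most $CE'(R)$.

To fill the remaining disk we use the projection method of Hardt, Kinderlehrer, and Lin~\cite{hkl}. Write $\Gamma(\varphi)={\cal R}(\varphi)\Gamma_0(\varphi)$ with ${\cal R}\in\SO(3)$. If $\Gamma$ is contractible, we take $\Gamma_0$ constant and set $\sigma=0$. Otherwise we take $\Gamma_0$ to be the limit of \eq{eq:pcv} at $r\to\infty$ and set $\sigma=1$. In both cases ${\cal R}$ is contractible. It therefore lifts to a closed loop $Q(\varphi)$ of unit quaternions, with $\oint|\partial_\varphi Q|^2d\varphi\le CT^2$.

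With $\rho=r/(R-1)$, the function $[1-2T(1-\rho)]_+Q(\varphi)$ has Dirichlet integral at most $CT$ and vanishes for $\rho\le1/2$. We project it onto the unit sphere along rays from a point $Q_0\in\mathbb{R}^4$ with $|Q_0|<1/2$. The squared gradient grows by at most $C$ times the inverse squared distance to $Q_0$, which is integrable in four dimensions. Averaging over $Q_0$ shows that some choice outside the image keeps the Dirichlet integral below $CT$.

This extends ${\cal R}$ to the disk, with ${\cal R}$ constant for $\rho\le1/2$. We apply it to $\Gamma_0$ if $\sigma=0$, and to $\min(r,1)\Gamma_0$ if $\sigma=1$. Absolute stability then gives
\begin{equation}
\label{eq:compare}
E(R)\le2\pi\sigma f_\infty^2\ln R+C\,[E'(R)+T].
\end{equation}

\subsection{Behavior at large distances}

Suppose that $RE'\to\infty$. Then $E/\ln R\to\infty$, and \eq{eq:compare} implies $E\le C(E'+\sqrt{RE'})$ for large $R$. Since $1\le E\le CR^2$, it follows that
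\[
E'\ge c\min(E,E^2/R)\ge cE^{3/2}/R.
\]
Integration would make $E^{-1/2}$ negative, which is impossible. Hence $RE'$ is bounded along some sequence $R_j\to\infty$.

Multiplying the field equations by $\mathbf{r}\cdot\nabla\Psi^*$ and integrating gives the virial identity
\begin{equation}
\label{eq:virial}
2\int_{r<R}W=R\oint\big(W+|\partial_l\Psi|^2-|\partial_r\Psi|^2\big)dl\le RE'.
\end{equation}
Thus $\int W<\infty$. As the gradient is bounded, $\Psi$ approaches ${\cal M}$ uniformly at infinity. For large $R$ we then have $\Gamma=f_\infty N$, and $\sigma$ is the topological class of $\Psi$.

If $\sigma=0$, \eq{eq:compare} at the radii $R_j$ shows that the total energy is finite. Then $\liminf RE'=0$, and \eq{eq:virial} gives $W=0$ everywhere. The field equations reduce to $\nabla^2\Psi=0$, so the bounded function $\Psi$ is a uniform ground state.

\subsection{The singular class}

If $\sigma=1$, \eq{eq:compare} gives ${\cal E}[\Psi]<\infty$. This requires $\liminf RE'\le2\pi f_\infty^2$. Along a new sequence of radii, the loops $\Psi(R_j,\varphi)$ therefore satisfy
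\begin{equation}
\label{eq:circles}
\oint\big(|\partial_\varphi\Psi|^2+R_j^2W\big)d\varphi\le2\pi f_\infty^2+o(1).
\end{equation}
A subsequence converges uniformly, and weakly in the Sobolev space $H^1$, to a noncontractible loop $\Gamma_\infty=f_\infty N_\infty$ in ${\cal M}$. By \eq{eq:fm-excess},
\[
\oint|\partial_\varphi\Gamma_\infty|^2d\varphi
=f_\infty^2\oint\big[|\partial_\varphi N_\infty|^2+(\omega-\partial_\varphi\tau)^2\big]d\varphi,
\]
which is at least $2\pi f_\infty^2$.

Comparison with \eq{eq:circles} shows that equality holds, that the convergence is strong in $H^1$, and that $R_j^2\oint W\,d\varphi\to0$. The loop $N_\infty$ is then a uniform $2\pi$ rotation about a fixed axis. It involves no rotation about the spin, so the axis is perpendicular to the spin. Hence $\Gamma_\infty$ is the far field of one of the vortices (\ref{eq:pcv}), which we call $\Psi_*$.

We replace $\Psi$ by $\Psi_*$ in $r<R_j/2$ and interpolate across the annulus $R_j/2<r<R_j$. To do so, we write both boundary values in polar form, $({\rm Re}\Psi,{\rm Im}\Psi)=O\Lambda$, where $O$ has orthonormal columns and $\Lambda$ is a positive $2\times2$ matrix. We interpolate $\Lambda$ linearly and $O$ along shortest geodesics.

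On both boundaries $R_j^2\oint|\Lambda-f_\infty\mathbf{1}|^2d\varphi\to0$, so the integral of $W$ over the annulus tends to zero. Both boundary loops converge to $\Gamma_\infty$ in $H^1$, so the gradient energy tends to $2\pi f_\infty^2\ln2$. Absolute stability now gives
\[
E(R_j)\le{\cal E}_*+2\pi f_\infty^2\ln R_j+o(1).
\]
Thus ${\cal E}[\Psi]\le{\cal E}_*$, and by Result~1 the state $\Psi$ is a translate of one of the vortices (\ref{eq:pcv}). This proves Result~2.

\end{document}
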